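\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}\def\RR{{\mathbb R}}
\def\fg{{\mathfrak g}}\def\fk{{\mathfrak k}}\def\ft{{\mathfrak t}}\def\fb{{\mathfrak b}}
\def\alc{{\mathcal A}}\def\poly{{\mathcal P}}\def\Orb{{\mathcal O}}
\def\En{{\mathcal E}}\def\iI{{\mathcal I}}\def\cM{{\mathcal M}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cC{{\mathcal C}}
\def\HH{{\mathbb H}}\def\ad{{\rm ad}\,}\def\ii{\sqrt{-1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The multiplicative Horn problem outside the polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Horn inequalities decide whether $g_1\cdots g_n=e$ can be solved in given conjugacy classes of a simply connected compact simple group $K$. When they fail, one can still solve the equation in the complexification $G$, and the energy of an equivariant map to $G/K$ measures how far a solution is from being unitary. We prove that, when $n$ exceeds the dual Coxeter number, the least energy of a solution equals the largest normalized violation of a Horn inequality. The bound on $n$ is optimal in type $A$. For every $n\geq 3$ and generic classes, the least energy is given by a convex piecewise affine function whose zero set is the Horn polytope.
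\end{abstract}

\section{Introduction}

\subsection{The multiplicative Horn problem}

Let $G$ be a simply connected complex simple group, $K$ a maximal compact subgroup, and $T\subset B$ a maximal torus and a Borel subgroup such that $T\cap K$ is a maximal torus of $K$. Write $\theta$ for the highest root and $h^\vee$ for the dual Coxeter number. The alcove $\alc$ consists of the dominant $\tau\in\ft_\RR=X_*(T)\otimes\RR$ with $\langle\theta,\tau\rangle\leq1$. It parametrizes the conjugacy classes of $K$: the class $\Orb_\tau$ is that of $\exp(2\pi\ii\tau)$.

Fix $n\geq3$. The set
$$
\poly_K=\{\tau=(\tau_1,\dots,\tau_n)\in\alc^n\,:\,e\in\Orb_{\tau_1}\cdots\Orb_{\tau_n}\}
$$
is a convex polytope with nonempty interior \cite{MW}. Its facets and its vertices have been described \cite{Re,BK,BKi}. Here we ask what the inequalities of $\poly_K$ say at the points where they are false.

\subsection{The inequalities}

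Fix distinct points $p_1,\dots,p_n$ of $\PP^1-\{\infty\}$. Let $\beta$ be a simple root, with fundamental weight $\varpi_\beta$ and maximal parabolic subgroup $P_\beta$. Consider a datum $I=(\beta;w_1,\dots,w_n;d)$, where $d\in\ZZ$ and the $w_i$ are minimal representatives for $W/W_{P_\beta}$. We attach to it the affine function
$$
\ell_I(\tau)=\frac1{\langle\varpi_\beta,\theta^\vee\rangle}
\Big(\sum_{i=1}^n\langle w_i\varpi_\beta,\tau_i\rangle-d\Big).
$$
Let $GW(I)$ be the number of maps $\PP^1\to G/P_\beta$ of degree $d$ that send each $p_i$ into a general translate of $\overline{Bw_iP_\beta/P_\beta}$. It is set to zero if the expected dimension is not zero. Let $R_j$ be the set of roots in which $\beta$ has coefficient $j$, and let $R(w)$ be the inversion set of $w$. We denote by $\iI$ the finite set of data such that $GW(I)=1$ and
\begin{equation}\label{eq:Levi}
\sum_{i=1}^n\sharp\big(R(w_i)\cap R_j\big)+d\sum_{\alpha\in R_j}\langle\alpha,\beta^\vee\rangle=(n-1)\,\sharp R_j
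\qquad\mbox{for all }j\geq1.
\end{equation}

\begin{theo}[Ressayre \cite{Re} for $n=3$, Belkale--Kumar \cite{BK}]\label{th:known}
A point $\tau\in\alc^n$ lies in $\poly_K$ if and only if $\ell_I(\tau)\leq0$ for all $I\in\iI$. By \cite{BK}, none of these inequalities can be omitted.
\end{theo}

This refines the theorem of Teleman--Woodward \cite{TW}, which does not impose \eqref{eq:Levi}. We define the {\it Horn violation} of $\tau$ by
$$
V(\tau)=\max\Big(0,\ \max_{I\in\iI}\ell_I(\tau)\Big).
$$
The denominator of $\ell_I$ plays no role in Theorem~\ref{th:known}. It will matter below.

\subsection{The energy of a solution}

A {\it complex solution} for $\tau$ is a tuple $(g_1,\dots,g_n)\in G^n$ with product $e$ such that the semisimple part of $g_i$ is conjugate to $\exp(2\pi\ii\tau_i)$. It is the monodromy $\rho$ of a flat $G$-connection $\nabla$ on $X=\PP^1-\{p_1,\dots,p_n\}$.

A smooth $\rho$-equivariant map $f$ from the universal cover of $X$ to $G/K$ is a reduction of the flat bundle to $K$. It splits $\nabla$ as $d_A+\Psi$, where $A$ is a $K$-connection and $\Psi$ is a $1$-form with values in $\ii\fk$. Normalize the invariant form on $\fg$ by $(\theta^\vee,\theta^\vee)=2$, and set
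$$
e(f)=\frac1{4\pi}\int_X|\Psi|^2,\qquad \En(\tau)=\inf_{\rho,f}e(f).
$$
The infimum runs over all complex solutions and all equivariant maps. A map has energy zero exactly when it is constant, and then $\rho$ is conjugate into $K$.

\subsection{Main results}

\begin{theo}\label{th:main}
For all $n\geq3$ and $\tau\in\alc^n$ one has $\En(\tau)\geq V(\tau)$. If $n>h^\vee$, then
$$
\En(\tau)=V(\tau)\qquad\mbox{for all }\tau\in\alc^n,
$$
and the infimum is attained. For $G={\rm SL}_N$ and $3\leq n\leq N=h^\vee$, this equality fails for some $\tau$.
\end{theo}

In particular, for $n>h^\vee$ the least energy does not depend on the points $p_i$.

For instance, take $G={\rm SL}_2$, $n=3$ and $\tau_i=t_i\theta^\vee$, with $t_1+t_2+t_3>1$. The doubled hyperbolic triangle with angles $\pi(1-2t_i)$ gives a complex solution. The energy of its developing map is its area divided by $4\pi$. This is $t_1+t_2+t_3-1$, the violation of the quantum inequality.

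\medskip
The most violated inequality also determines the shape of the optimal solutions. Call $\tau$ {\it generic} if it is a rational interior point of $\alc^n$ and if the numbers $\ell_I(\tau)$, for all data $I$, are nonzero and pairwise distinct. The last condition removes finitely many hyperplanes from $\alc^n$.

Let $\zeta_\beta$ be the vertex of $\alc$ on the ray of the fundamental coweight of $\beta$. Let $\fg_k$ be the eigenspace of $\ad\zeta_\beta$ for the eigenvalue $k\in[-1,1]$, and let $x\mapsto x^*$ be the antilinear involution of $\fg$ that fixes $\ii\fk$. We denote by $H_\beta$ the connected subgroup of $G$ with Lie algebra
$$
(\fk\cap\fg_0)\oplus\{x+x^*\,:\,x\in\fg_{-1}\}.
$$
It is a real form of Hermitian type of the centralizer of $\exp(2\pi\ii\zeta_\beta)$.

\begin{theo}\label{th:min}
Assume $n>h^\vee$. Let $\tau\notin\poly_K$ be generic, and let $I=(\beta;w_1,\dots,w_n;d)$ be the element of $\iI$ with $\ell_I(\tau)=V(\tau)$. Up to conjugation, any pair $(\rho,f)$ of least energy consists of a representation into $H_\beta$ and a holomorphic map to the Hermitian symmetric space of $H_\beta$. Every $I\in\iI$ occurs for some $\tau$.
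\end{theo}

For fewer points the function $\En$ has further affine pieces, but it remains convex.

\begin{theo}\label{th:convex}
For every $n\geq3$, there is a convex piecewise affine function on $\alc^n$, with finitely many rational pieces and with zero set $\poly_K$, that agrees with $\En$ at all generic points.
\end{theo}

Its pieces are described in Proposition~\ref{prop:max}, in terms of curves in flag varieties that are horizontal for a general Fuchsian Higgs field.

\subsection{Comparison with earlier work}

Theorem~\ref{th:known} describes the zero set of $\En$, whereas Theorem~\ref{th:main} computes the function itself.

The lower bound is a curvature estimate, in the spirit of Entov's use of $K$-area for products of conjugacy classes \cite{En}. The main point is the opposite inequality. Its proof relies on Hitchin's Morse theory for the energy \cite{Hi}, with local minima detected by deformation complexes as in \cite{BGG}. The comparison of a minimum with a general Higgs field follows Simpson's picture of the open stratum of the de Rham moduli space \cite{Si2}.

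Representations into Hermitian groups with holomorphic equivariant maps occur in the compact components of Deroin--Tholozan \cite{DT} and Tholozan--Toulisse \cite{TT}. The closest result we know is due to Wu \cite{Wu}. For linear groups and sufficiently many punctures, it shows that local systems of minimal energy are variations of Hodge structure with at most two steps. Proposition~\ref{prop:length} gives a statement of this kind in all types, with the bound $h^\vee$. To our knowledge, the formula for $\En$ and its convexity are new.

Two limits should be stated. For $n\leq h^\vee$ we treat only generic $\tau$, and we do not obtain a cohomological list of the pieces. Moreover, the results concern real parameters. They do not settle the saturation conjecture of Kapovich--Millson \cite{KM}, whose type $D$ case was recently announced in \cite{OA}.

\section{Notation}

\subsection{Flagged bundles and filtrations}

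A {\it flagged bundle} is a principal $G$-bundle $E$ on $\PP^1$ with a Borel subalgebra $\fb_i\subset\ad E_{p_i}$ for each $i$. The stack of flagged bundles is irreducible, and its general member is the trivial bundle with general flags. Let $\cG$ be the sheaf of sections of $\ad E$ whose value at each $p_i$ lies in $\fb_i$. Let $\cG'\subset\cG$ be defined in the same way by the nilradicals. Set $\Omega=\Omega^1_{\PP^1}(p_1+\cdots+p_n)\simeq\Orb(n-2)$.

For a dominant $\zeta\in\ft_\RR$, let $\fg=\bigoplus_{k\in\RR}\fg_k$ be the eigenspace decomposition of $\ad\zeta$. Let $P(\zeta)$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$. A {\it filtration} $\sigma$ of $E$ is such a $\zeta$ together with a reduction of $E$ to $P(\zeta)$. It defines subbundles $F^k\subset\ad E$ with fibre $\fg_{\geq k}$.

The {\it type} $t$ of $\sigma$ consists of $\zeta$, the degree of the reduction, and its relative positions $w_i\in W/W_{P(\zeta)}$ with respect to the flags. Our convention is that, in a suitable frame at $p_i$, the flag is ${\rm Lie}(B)$ and the filtration is that of $w_i\zeta$. Let $\deg\sigma\in\RR$ be the degree of the reduction evaluated on the real character $(\zeta,\cdot)$ of $P(\zeta)$. The parabolic degree
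$$
\deg_\tau\sigma=\deg\sigma+\sum_{i=1}^n(w_i\zeta,\tau_i)
$$
depends only on $t$, and we also denote it by $\ell_t(\tau)$.

Since $(\zeta_\beta,\cdot)=\varpi_\beta/\langle\varpi_\beta,\theta^\vee\rangle$, the types with $\zeta=\zeta_\beta$ are the data $I$ of the introduction, and the two meanings of $\ell_I$ agree. If $\zeta=\sum c_\beta\zeta_\beta$, then $\sigma$ induces a filtration of some type $I_\beta$ for each $\beta$ with $c_\beta>0$, and
\begin{equation}\label{eq:sum}
\ell_t=\sum c_\beta\,\ell_{I_\beta},\qquad\sum c_\beta=\langle\theta,\zeta\rangle.
\end{equation}

\subsection{Passing to a Galois cover}\label{sec:cover}

Let $\tau$ be generic. Choose $M\geq4$ with $M\tau_i\in X_*(T)$ for all $i$. Choose a Galois cover $C\to\PP^1$, with group $\Gamma$, ramified exactly over the $p_i$ and with index $M$.

Flagged bundles are equivalent, also in families, to $\Gamma$-equivariant $G$-bundles on $C$ of local type $\tau$ \cite{TW,BS}. Under this equivalence, filtrations correspond to invariant filtrations, and $\deg_\tau$ becomes the degree divided by $|\Gamma|$. The invariant direct image of the adjoint bundle is $\cG$, and that of its twist by $\Omega^1_C$ is $\cG'\otimes\Omega$. The choice of orientation in the notion of local type is harmless, because a Chevalley involution replaces all the classes by their inverses.

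We use three standard properties of the degree, which may be checked on $C$.
\begin{enumerate}
\item[(D1)] In a family over a curve, the limit of filtrations of type $t$ is a filtration with the same $\zeta$ and with $\deg_\tau\geq\ell_t(\tau)$. The limit is taken at the generic point of $\PP^1$ and then extended.
\item[(D2)] Two filtrations are split by a common maximal torus over the function field. The filtration given by the mean of their two real cocharacters has degree at least the mean of their degrees (\cite{Be}; see also \cite[Proposition~2]{Re}).
\item[(D3)] Suppose that the holomorphic structure comes from a $\Gamma$-invariant $K$-connection $A$. Let $s$ be the Hermitian section of the adjoint bundle, pointwise conjugate to $\zeta$, that splits $\sigma$. Then, by Chern--Weil,
$$
\deg_\tau\sigma\leq\frac1{2\pi}\int_X(\ii F_A,s),
$$
with equality if $s$ is parallel.
\end{enumerate}

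\section{The lower bound}

\subsection{Curvature and energy}

Let $\nabla=d_A+\Psi$ be flat. In a coordinate $z=x+\ii y$, write $\Psi=\varphi\,dz+\varphi^*d\bar z$. Then $|\Psi|^2=4|\varphi|^2$, and the $\fk$-component of the flatness equation is $\ii F_A=-2[\varphi,\varphi^*]\,dx\,dy$. Let $s$ be a Hermitian section, and let $\varphi=\sum\varphi_k$ be the orthogonal decomposition into eigenvectors of $\ad s$. We obtain
\begin{equation}\label{eq:point}
\frac1{2\pi}(\ii F_A,s)=\frac1\pi\sum_k(-k)|\varphi_k|^2\,dx\,dy,
\qquad e(f)=\frac1\pi\int_X\sum_k|\varphi_k|^2\,dx\,dy.
\end{equation}

\subsection{The inequality $\En\geq V$}

\begin{prop}\label{prop:lower}
For all $\tau\in\alc^n$, one has $\En(\tau)\geq V(\tau)$.
\end{prop}

\begin{proof}
Let $(\rho,f)$ have finite energy, and let $I\in\iI$. Since the energy is finite, there are circles shrinking to each $p_i$ along which $\int|\Psi|$ tends to $0$. The holonomies of $A$ and of $\nabla$ along these circles differ by a factor tending to $e$. The class functions of $G$ separate the classes of $K$. Hence the class of the holonomy of $A$ tends to $\Orb_{\tau_i}$.

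Let $\tau'$ be generic and close to $\tau$. On each circle, put $A$ in a gauge where it is constant, with coefficient in the alcove. Inside the circle, interpolate this coefficient to $\tau'_i$. After smoothing, we get a $K$-connection $A'$ that is flat near each $p_i$, with holonomy in $\Orb_{\tau'_i}$. Its curvature in the discs has $L^1$-norm $O(|\tau-\tau'|)+o(1)$. The pullback of $A'$ to the cover attached to $\tau'$ extends smoothly, and its $(0,1)$-part defines a flagged bundle.

Since $GW(I)\neq0$, a general flagged bundle has a filtration of type $I$. By (D1), ours has a filtration with $\zeta=\zeta_\beta$ and of degree at least $\ell_I(\tau')$. The eigenvalues of $\ad\zeta_\beta$ lie in $[-1,1]$. So (D3) and \eqref{eq:point} give
$$
\ell_I(\tau')\leq e(f)+O(|\tau-\tau'|)+o(1).
$$
Letting the circles shrink and $\tau'$ tend to $\tau$ yields $\ell_I(\tau)\leq e(f)$.
\end{proof}

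\section{Higgs bundles of least energy}\label{sec:Higgs}

In this section $\tau$ is generic.

\subsection{Existence of a minimum}

Complex solutions exist. Indeed, for any $t_1,t_2\in T$, a noncentral element of $G$ is conjugate to $u^-t_1t_2u$, with $u^-$ and $u$ in the two opposite maximal unipotent subgroups \cite{EG}. So the product of two regular semisimple classes contains every noncentral element.

The $g_i$ are regular semisimple of order dividing $M$. Thus $\rho$ factors through the fundamental group of the orbifold $[C/\Gamma]$. In the definition of $\En(\tau)$ we may use only maps that are smooth on the universal cover of $C$. To see this, replace $f$ inside small circles of small energy by the geodesic cone from the circumcentre of their image, and smooth the result.

We may also restrict to reductive $\rho$. If $\rho$ has values in a parabolic subgroup with Levi quotient $L$, then the projection from $G/K$ to the symmetric space of $L$ is equivariant and does not increase lengths.

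For reductive $\rho$ the energy is minimized by a harmonic map \cite{Co}. Harmonic maps of bounded energy to $G/K$ are locally uniformly Lipschitz. So a minimizing sequence has a convergent subsequence after conjugation, and $\En(\tau)$ is attained.

\subsection{Hodge bundles}

We use the nonabelian Hodge correspondence on $[C/\Gamma]$ \cite{Hi,Si1,Si3}. A harmonic pair $(\rho,f)$ defines a flagged bundle $E$ and a Higgs field $\Phi=\varphi\,dz\in H^0(\cG'\otimes\Omega)$. The deformation complex of $(E,\Phi)$ is
$$
\cC=[\,\cG\xrightarrow{\ {\rm ad}\,\Phi\ }\cG'\otimes\Omega\,].
$$
The centralizer of $\rho$ is finite. Otherwise the harmonic bundle would reduce to a maximal Levi subgroup, on whose characters the degree vanishes, and some $\ell_I(\tau)$ would be zero. Hence $\HH^0(\cC)=0$, and $\HH^2(\cC)=0$ by Serre duality.

The moduli space of these Higgs bundles is therefore a K\"ahler orbifold. Up to a constant factor, the energy is a moment map for the circle action that multiplies $\Phi$ by unit scalars \cite{Hi}.

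\begin{lemma}\label{lem:Hodge}
Let $(E,\Phi)$ have least energy. There are a dominant $\zeta\in\ft_\RR$ and a reduction of $E$ to the centralizer $L$ of $\zeta$, inducing a grading $\cG=\bigoplus_k\cG_k$, with the following properties.
\begin{enumerate}
\item The Higgs field lies in $H^0(\cG_{-1}\otimes\Omega)$.
\item The associated filtration has degree $\En(\tau)$.
\item For every $k>0$, the complex $\cC_{-k}=[\cG_{-k}\to\cG_{-k-1}\otimes\Omega]$ has no hypercohomology.
\item For every $k>0$, one has $H^1(\cG_{-k})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimum of a moment map is a fixed point. So there is a parallel Hermitian section $s$ with $[s,\Phi]=-\Phi$ \cite{Hi,Si1}. It is $\Gamma$-invariant, hence it is a section of $\cG$. This gives $\zeta$, the reduction and the first assertion. The second follows from (D3) and \eqref{eq:point}.

For $k\neq0$ we have $\cG_k\subset\cG'$. So for $k>0$ the complex $\cC_{-k}$ is a direct summand of $\cC$, and its $\HH^0$ and $\HH^2$ vanish. The circle acts on $\HH^1(\cC_{-k})$ with weight $-k$. The Hessian of the energy is negative definite on this space, which is therefore zero at a minimum.

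We have thus obtained isomorphisms
\begin{equation}\label{eq:iso}
H^j(\cG_{-k})\simeq H^j(\cG_{-k-1}\otimes\Omega)\qquad(j=0,1,\ k>0).
\end{equation}
On $\PP^1$, the vanishing of $H^1$ is preserved by a twist of nonnegative degree. As $\cG_{-k}=0$ for large $k$, the last assertion follows by descending induction.
\end{proof}

We call the filtration of Lemma~\ref{lem:Hodge} the {\it Hodge filtration}. The eigenvalues of $\ad\zeta$ need not be integers.

\section{Horizontal types and convexity}

\subsection{Fuchsian Higgs fields}

Let $\cM$ be the stack of pairs $(E,\Phi)$, where $E$ is a flagged bundle and $\Phi\in H^0(\cG\otimes\Omega)$. The residues are no longer required to be nilpotent, and $\cM$ does not depend on $\tau$. A filtration of $E$ is {\it transverse} to $\Phi$ if $\Phi$ has values in $F^{-1}\otimes\Omega$.

Let $\cF$ be the variety of tuples $(A_i,\fb_i)_{1\leq i\leq n}$, where $\fb_i$ is a Borel subalgebra of $\fg$, the element $A_i\in\fb_i$ is regular semisimple, and $\sum A_i=0$. Such a tuple gives the point of $\cM$ with $E$ trivial and $\Phi=\sum A_i\,dz/(z-p_i)$.

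\begin{lemma}\label{lem:F}
The variety $\cF$ is irreducible and dominates $(G/B)^n$.
\end{lemma}

\begin{proof}
Forgetting the flags makes $\cF$ a $W^n$-cover of an open subset of the vector space $\{\sum A_i=0\}$. Each $A_i$ is a surjective linear function on this space. So the monodromy group surjects onto each factor $W$.

Since $n\geq3$, the $n$ discriminant hypersurfaces have no common component. Small loops around the components of the $i$th one give elements $(1,\dots,s,\dots,1)$, with $s$ in each conjugacy class of reflections. Their conjugates generate the $i$th factor. Hence the monodromy group is $W^n$.

The nilradicals of three general Borel subalgebras span $\fg$. For general flags, the equation $\sum A_i=0$ can then be solved with arbitrary images of the $A_i$ in $\fb_i/[\fb_i,\fb_i]$. This gives dominance.
\end{proof}

\noindent{\bf Definition.} A type $t$ is {\it horizontal} if a general point of $\cF$ has a transverse filtration of type $t$.

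\medskip
This notion does not involve $\tau$. If $\langle\theta,\zeta\rangle\leq1$, transversality is automatic. In that case, by Lemma~\ref{lem:F}, the type $t$ is horizontal if and only if a general flagged bundle has a filtration of type $t$.

\begin{lemma}\label{lem:approx}
Let $\tau$ be generic and let $(E,\Phi)$ have least energy. Then $\cM$ is smooth at $(E,\Phi)$, and the image of $\cF$ is dense in a neighbourhood of this point.
\end{lemma}

\begin{proof}
The deformation complex in $\cM$ is $[\cG\to\cG\otimes\Omega]$. It contains $\cC$, and the quotient is $\ft^n$ placed in degree one. Since $\HH^2(\cC)=0$, the map $\cM\to\ft^n$ given by the eigenvalues of the residues is smooth at our point. So $\cM$ is smooth there, of dimension $\chi(\cG\otimes\Omega)-\chi(\cG)=(n-2)\dim G$.

On a dense open subset of a neighbourhood, the residues are regular semisimple. They then determine the flags up to finitely many choices. In this subset, the locus with a given underlying bundle $E'$ has dimension at most
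$$
h^0(\ad E'\otimes\Omega)-h^0(\ad E').
$$
A summand $\Orb(a)$ of $\ad E'$ contributes at most $n-2$ to this difference, and it contributes less if $a\leq-2$. As $G$ is simply connected, such a summand exists whenever $E'$ is nontrivial. Thus the nontrivial bundles occupy a locus of smaller dimension.
\end{proof}

\subsection{The least energy as a maximum}

\begin{prop}\label{prop:max}
For generic $\tau$,
$$
\En(\tau)=\max_{t\ {\rm horizontal}}\ell_t(\tau).
$$
The maximum is attained at the type of the Hodge filtration of any Higgs bundle of least energy.
\end{prop}

\begin{proof}
Let $(E,\Phi)$ have least energy, and let $t$ be horizontal. By Lemma~\ref{lem:approx}, there is a curve in $\cM$ through $(E,\Phi)$ whose general member has a transverse filtration of type $t$. After a finite base change these filtrations form a family. Their limit $\sigma$ is transverse to $\Phi$, because transversality is a closed condition at the generic point of $\PP^1$. By (D1), $\deg_\tau\sigma\geq\ell_t(\tau)$.

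Now apply (D3) and \eqref{eq:point} to $\sigma$ and the harmonic metric. Transversality means that $\varphi_k=0$ for $k<-1$. Hence $\deg_\tau\sigma\leq\En(\tau)$, and $\ell_t(\tau)\leq\En(\tau)$.

By Lemma~\ref{lem:Hodge}(2), it remains to show that the type $t_0$ of the Hodge filtration is horizontal. Let $\cM_{t_0}$ be the stack of points of $\cM$ equipped with a transverse filtration of type $t_0$. Its deformation complex at our point is
$$
[\,F^0\cap\cG\longrightarrow(F^{-1}\cap\cG)\otimes\Omega\,].
$$
The quotient of the deformation complex of $\cM$ by this one is $\bigoplus_{k>0}\cC_{-k}$. It has no hypercohomology, by Lemma~\ref{lem:Hodge}(3). So $\cM_{t_0}\to\cM$ is \'etale at our point, and its image contains a neighbourhood of $(E,\Phi)$. Lemmas~\ref{lem:F} and \ref{lem:approx} show that $t_0$ is horizontal.
\end{proof}

\subsection{Proof of Theorem~\ref{th:convex}}

We claim that only finitely many functions $\ell_{t_0}$ arise as $\tau$ varies.

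The roots $\alpha$ with $\langle\alpha,\zeta\rangle\in\{0,1\}$ span $\ft^*$. Otherwise a central subtorus of $L$ would fix $\Phi$, which contradicts $\HH^0(\cC)=0$. So $\zeta$ belongs to a finite set of rational points.

By \eqref{eq:iso} and descending induction, $\zeta$ determines $\chi(\cG_{-k})$ for all $k>0$. Together with the $w_i$, these numbers determine the degrees of the graded pieces $(\ad E)_k$. The constant term of $\ell_{t_0}$ is $\frac1{2h^\vee}\sum_kk\deg(\ad E)_k$. This proves the claim.

By Proposition~\ref{prop:max}, the maximum of these finitely many functions agrees with $\En$ at generic points. By continuity it is at least $V$. It vanishes on $\poly_K$, in which the generic points are dense. So its zero set is $\poly_K$, by Theorem~\ref{th:known}.\qed

\section{Description of the least energy}

\subsection{The length of the Hodge filtration}

\begin{prop}\label{prop:length}
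Let $\tau$ be generic, and let $\zeta$ be as in Lemma~\ref{lem:Hodge}. If $\langle\theta,\zeta\rangle>1$, then $n\leq h^\vee$.
\end{prop}

\begin{proof}
Set $m=\langle\theta,\zeta\rangle$. Decompose $\fg_{>0}=\bigoplus_a\fg_a$ under the connected centre of $L$. Each $\fg_a$ is an irreducible $L$-module \cite{ABS}. Let $R_a$ be its set of roots, and let $\cG_{-a}$ be the summand of $\cG$ attached to $\fg_{-a}$. Let $\delta(a)$ be the slope of $\cG_{-a}$. Lemma~\ref{lem:Hodge}(4) gives
$$
h^0(\cG_{-a})=(1+\delta(a))\dim\fg_a,\qquad1+\delta(a)\geq0.
$$

Let $\bar\theta$ be the restriction of $\theta$ to the connected centre. The $m$-eigenspace of $\ad\zeta$ is $\fg_{\bar\theta}$. By \eqref{eq:iso}, $\cG_{-m}$ has no cohomology, so it is a sum of copies of $\Orb(-1)$. In particular $\delta(\bar\theta)=-1$ and $h^0(\cG_{-m}\otimes\Omega)=(n-2)\dim\fg_{\bar\theta}$.

Let $S$ be the set of $a$ such that $a'=\bar\theta-a$ also occurs in $\fg_{>0}$ and $[\fg_a,\fg_{a'}]\neq0$. It is stable under $a\mapsto a'$. Since $m>1$, we may apply \eqref{eq:iso} with $k=m-1$. Thus $\ad\Phi$ maps $H^0(\cG_{1-m})$ onto $H^0(\cG_{-m}\otimes\Omega)$, and it kills the summands not indexed by $S$. Hence
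\begin{equation}\label{eq:count}
(n-2)\dim\fg_{\bar\theta}\leq\sum_{a\in S}(1+\delta(a))\dim\fg_a.
\end{equation}

To bound the right-hand side, choose unit root vectors $x_\alpha$. For $a\in S$, give the pair $(\alpha,\alpha')\in R_a\times R_{a'}$ the mass $|[x_\alpha,x_{\alpha'}]|^2$. The bracket $\fg_a\otimes\fg_{a'}\to\fg_{\bar\theta}$ is equivariant for $K\cap L$, and the three modules are irreducible. By Schur's lemma, the images of this measure under $\alpha$, under $\alpha'$ and under $\alpha+\alpha'$ are uniform on $R_a$, $R_{a'}$ and $R_{\bar\theta}$ respectively. We draw two consequences.

\medskip\noindent{\bf Slopes.}
The slope of the bundle associated with $\fg_{-a}$ is a linear function of $a$. To obtain $\delta(a)$, one subtracts $\sum_iq_i(a)$, where $q_i(a)$ is the proportion of $\alpha\in R_a$ with $x_{-\alpha}\notin\fb_i$. Here the frame of the $L$-bundle at $p_i$ is chosen so that $\ft\subset\fb_i$.

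If $\fb_i$ contains $x_{-\alpha}$ and $x_{-\alpha'}$, then it contains their bracket. The uniformity of the three images therefore gives $q_i(\bar\theta)\leq q_i(a)+q_i(a')$. Hence
\begin{equation}\label{eq:slopes}
\delta(a)+\delta(a')\leq\delta(\bar\theta)=-1.
\end{equation}

\noindent{\bf Dimensions.}
Let $c_a=c_{a'}$ be the number of pairs in $R_a\times R_{a'}$ with sum $\theta$. For such a pair, $\langle\alpha,\theta^\vee\rangle=\langle\alpha',\theta^\vee\rangle=1$. So $x_{\alpha'}$ generates a two-dimensional module for the $\mathfrak{sl}_2$-triple $(x_\theta,\theta^\vee,x_\theta^*)$, and $[x_{\alpha'},x_\theta^*]$ is a unit vector of weight $-\alpha$. It follows that the pair has mass $1$.

The total mass is thus $c_a\dim\fg_{\bar\theta}$, and $c_a\geq1$ because $a\in S$. Some element of $R_a$ receives mass at least $1$, hence all of them do. This gives
\begin{equation}\label{eq:dims}
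\dim\fg_a\leq c_a\dim\fg_{\bar\theta}.
\end{equation}

Finally, exactly $2h^\vee-4$ roots $\alpha$ satisfy $\langle\alpha,\theta^\vee\rangle=1$. So $\sum_{a\in S}c_a\leq2h^\vee-4$. Combining \eqref{eq:count}, \eqref{eq:dims} and \eqref{eq:slopes}, we get
$$
n-2\leq\sum_{a\in S}c_a(1+\delta(a))
=\frac12\sum_{a\in S}c_a\big(2+\delta(a)+\delta(a')\big)
\leq\frac12\sum_{a\in S}c_a\leq h^\vee-2.
$$
\end{proof}

\subsection{Identification of the inequality}

\begin{prop}\label{prop:type}
Assume $n>h^\vee$, and let $\tau\notin\poly_K$ be generic. The type of the Hodge filtration of a Higgs bundle of least energy belongs to $\iI$.
\end{prop}

\begin{proof}
Let $t$ be this type. We have $\ell_t(\tau)=\En(\tau)>0$, so $\Phi\neq0$ and $\fg_{-1}\neq0$. Proposition~\ref{prop:length} then gives $\langle\theta,\zeta\rangle=1$.

By Proposition~\ref{prop:max}, a general flagged bundle has a filtration of type $t$. So the types $I_\beta$ in \eqref{eq:sum} are horizontal, and $\ell_{I_\beta}(\tau)\leq\ell_t(\tau)$. Since $\ell_t$ is a convex combination of the $\ell_{I_\beta}$, all these inequalities are equalities. By genericity only one $\beta$ occurs. Thus $t$ is a datum $I=(\beta;w_1,\dots,w_n;d)$.

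For $k>0$ we now have $\cG_{-k-1}=0$, so \eqref{eq:iso} gives $\chi(\cG_{-k})=0$. If $R_j$ is the set of roots of $\fg_k$, Riemann--Roch reads
$$
\chi(\cG_{-k})=\sharp R_j+d\sum_{\alpha\in R_j}\langle\alpha,\beta^\vee\rangle
-\sum_{i=1}^n\Big(\sharp R_j-\sharp\big(R(w_i)\cap R_j\big)\Big).
$$
This proves \eqref{eq:Levi}. Summing over $j$ shows that the expected dimension is zero. By Kleiman's transversality theorem, $GW(I)$ is the number of filtrations of type $I$ of a general flagged bundle. It is at least $1$.

Suppose that a very general flagged bundle has two distinct filtrations of type $I$. Let $t'$ be the type of their mean in (D2), and let $\zeta'$ be its dominant cocharacter. Then
$$
\ell_{t'}(\tau)\geq\ell_I(\tau),\qquad\langle\theta,\zeta'\rangle\leq1,\qquad|\zeta'|<|\zeta_\beta|.
$$
Only countably many $t'$ are possible, so $t'$ is horizontal. Expand $\ell_{t'}=\sum c_\gamma\ell_{I'_\gamma}$ by \eqref{eq:sum}, with $\sum c_\gamma\leq1$. By Proposition~\ref{prop:max} and genericity, $\ell_{I'_\gamma}(\tau)\leq\ell_I(\tau)$, with equality only if $I'_\gamma=I$. As $\ell_I(\tau)>0$, this forces $\zeta'=\zeta_\beta$, a contradiction. Hence $GW(I)=1$.
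\end{proof}

\subsection{End of the proofs of Theorems~\ref{th:main} and \ref{th:min}}

\noindent{\bf The equality.}
Assume $n>h^\vee$. For generic $\tau$, Propositions~\ref{prop:lower} and \ref{prop:type} give $\En(\tau)=V(\tau)$.

Let $\tau\in\alc^n$ be arbitrary. Choose generic points $\tau^{(j)}$ tending to $\tau$, and harmonic pairs $(\rho_j,f_j)$ of energy $V(\tau^{(j)})$. Conjugate them so that the $f_j$ agree at a base point. By the interior gradient estimate for harmonic maps to $G/K$, a subsequence converges smoothly on the compact subsets of the universal cover of $X$. The $\rho_j$ are then bounded, and we may assume that they converge too.

The limit $\rho$ is a complex solution for $\tau$, because class functions determine the class of the semisimple part. By Fatou's lemma, the limit map has energy at most $V(\tau)$. With Proposition~\ref{prop:lower}, this shows that $\En(\tau)=V(\tau)$ and that the infimum is attained.

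\medskip\noindent{\bf The optimal solutions.}
Let $\tau\notin\poly_K$ be generic and let $(\rho,f)$ have least energy. Then $f$ is harmonic, and it extends to the universal cover of $C$ by removal of singularities. By Proposition~\ref{prop:type}, its Hodge filtration has the type $I\in\iI$ with $\ell_I(\tau)=V(\tau)$.

The section $s$ of Lemma~\ref{lem:Hodge} is parallel, so $A$ reduces to $K\cap L$. Moreover $\varphi$ has values in $\fg_{-1}$. Hence $\nabla=d_A+\varphi\,dz+\varphi^*d\bar z$ is an $H_\beta$-connection. The map $f$ is holomorphic for the invariant complex structure whose $(1,0)$-tangent space is $\fg_{-1}$.

Given $I\in\iI$, Theorem~\ref{th:known} provides a point of $\alc^n$ at which $\ell_I$ is the only positive function of the list. At nearby generic points, $\ell_I=V>0$. This proves Theorem~\ref{th:min}.

\medskip\noindent{\bf Optimality in type $A$.}
Let $G={\rm SL}_N$ and $3\leq n\leq N$. Given a point of $\cF$, let $\Lambda\subset\CC^N$ be the line stabilized by $\fb_1$. The space $\Lambda+A_2\Lambda+\cdots+A_{n-1}\Lambda$ has dimension at most $N-1$, so it lies in a hyperplane $\Pi$. Since $A_1\Lambda\subset\Lambda$ and $\sum A_i=0$, every $A_i$ maps $\Lambda$ into $\Pi$.

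The constant flag $\Lambda\subset\Pi$ is therefore a transverse filtration, with $\zeta=(1,0,\dots,0,-1)$ and $\deg\sigma=0$. This yields a horizontal type $t$ with $w_1\zeta=e_1-e_j$ for some $j\geq2$.

Take $\tau_1=\varepsilon(N-1,-1,\dots,-1)$ with $\varepsilon>0$ small, and $\tau_2=\cdots=\tau_n=0$. Then $\ell_t(\tau)=N\varepsilon$. On the other hand, $V(\tau)\leq\max_\beta\langle\varpi_\beta,\tau_1\rangle=(N-1)\varepsilon$. By Proposition~\ref{prop:max}, $\En>V$ at all generic points close to $\tau$. This completes the proof of Theorem~\ref{th:main}.\qed

\medskip\noindent{\bf Remark.}
The proof of Proposition~\ref{prop:length} uses only the isomorphisms \eqref{eq:iso}, and not the degree inequalities that express stability. We do not know the least $n$ for which $\En=V$ outside type $A$.

\begin{thebibliography}{BGG}

\bibitem[ABS]{ABS} H. Azad, M. Barry and G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra 18 (1990).

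\bibitem[BS]{BS} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015).

\bibitem[Be]{Be} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).

\bibitem[BKi]{BKi} P. Belkale and J. Kiers, \emph{Vertices in multiplicative eigenvalue problem for arbitrary groups}, arXiv:2306.16676.

\bibitem[BK]{BK} P. Belkale and S. Kumar, \emph{The multiplicative eigenvalue problem and deformed quantum cohomology}, Adv. Math. 288 (2016), arXiv:1310.3191.

\bibitem[BGG]{BGG} S. Bradlow, O. Garc\'{\i}a-Prada and P. Gothen, \emph{Surface group representations and ${\rm U}(p,q)$-Higgs bundles}, J. Differential Geom. 64 (2003).

\bibitem[Co]{Co} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988).

\bibitem[DT]{DT} B. Deroin and N. Tholozan, \emph{Supra-maximal representations from fundamental groups of punctured spheres to ${\rm PSL}(2,\RR)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

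\bibitem[EG]{EG} E. Ellers and N. Gordeev, \emph{Gauss decomposition with prescribed semisimple part in Chevalley groups}, I--III, Comm. Algebra 22--24 (1994--1996).

\bibitem[En]{En} M. Entov, \emph{K-area, Hofer metric and geometry of conjugacy classes in Lie groups}, Invent. Math. 146 (2001).

\bibitem[Hi]{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987); \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).

\bibitem[KM]{KM} M. Kapovich and J. Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. 10 (2006), arXiv:math/0508186.

\bibitem[MW]{MW} E. Meinrenken and C. Woodward, \emph{Hamiltonian loop group actions and Verlinde factorization}, J. Differential Geom. 50 (1998).

\bibitem[OA]{OA} OpenAI, \emph{Tensor saturation for even spin groups}, preprint (2026), github.com/openai/math.

\bibitem[Re]{Re} N. Ressayre, \emph{On the quantum Horn problem}, arXiv:1310.7331.

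\bibitem[Si1]{Si1} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Si2]{Si2} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. 522 (2010).

\bibitem[Si3]{Si3} C. Simpson, \emph{Local systems on proper algebraic $V$-manifolds}, Pure Appl. Math. Q. 7 (2011).

\bibitem[TW]{TW} C. Teleman and C. Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants}, Ann. Inst. Fourier 53 (2003), arXiv:math/0012241.

\bibitem[TT]{TT} N. Tholozan and J. Toulisse, \emph{Compact connected components in relative character varieties of punctured spheres}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).

\bibitem[Wu]{Wu} C. Wu, \emph{Minimal energy local systems on curves}, preprint.

\end{thebibliography}
\end{document}
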